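\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ex}{Example}
\newcommand{\HH}{{\cal H}}
\newcommand{\Var}{\operatorname{Var}}

\title{Root-$n$ estimation of average treatment effects\\ with functional confounders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an average treatment effect when the confounder is a random function and no linear, additive or index model is assumed. If the outcome regressions and the propensity score are only finitely smooth, then no polynomial rate is attainable for any infinite-dimensional Gaussian confounder. We show that, if they are analytic, the rate is determined by the smoothness $s$ of the paths of the confounder. The minimax exponent equals $\min\{1/2,2s\}$, and it equals $\min\{1/2,s\}$ when the propensity score is arbitrary. One explicit estimator, built from locally polynomial ridge regression of unbounded degree, is root-$n$ consistent with the efficient influence function for all $s>1/4$. This covers Brownian motion. For $s<1/4$, root-$n$ estimation can be impossible even if the confounder has a known Gaussian distribution.
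\end{abstract}

\section{Introduction}

Suppose that an observational study records independent copies $(X_i,A_i,Y_i)$, $i=1,\ldots,n$, of a triple $(X,A,Y)$. The confounder $X$ is a random element of $\HH=L_2([0,1])$, the treatment $A$ is binary and the outcome $Y$ is real-valued. We write $\pi(x)=P[A=1\mid X=x]$ for the propensity score and $\mu_a(x)=E(Y\mid X=x,A=a)$ for the outcome regressions. The target is
\begin{equation}\label{eq:tau}
\tau\,=\,E\{\mu_1(X)-\mu_0(X)\}\,,
\end{equation}
which is the average treatment effect when there is no unmeasured confounding. Throughout we assume that
\begin{equation}\label{eq:basic}
\eta\le\pi(x)\le1-\eta\quad\mbox{for all }x\in\HH\,,\qquad \Var(Y\mid X,A)\le\sigma^2\,,
\end{equation}
for constants $\eta\in(0,1/2)$ and $\sigma>0$.

For confounders in $\mathbb R^d$ the conditions for root-$n$ estimation are well understood. The efficiency bound is derived in \cite{H98}. By \cite{RTLV09}, the H\"older exponents of $\pi$ and $\mu_a$ have to add up to at least $d/2$. Above this threshold the bound is attained by higher order influence functions, see \cite{RLTV08} and \cite{LMNR17}. For simpler estimators based on double cross-fitting we refer to \cite{NR18} and \cite{MBKW24}. The threshold diverges with $d$, so this theory gives no positive result for curves.

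Functional confounders are treated in \cite{MXZ20} by generalized linear and additive models and by balancing finitely many principal component scores. The closest earlier result is that of \cite{KOX25}, who obtain root-$n$ normality for inverse probability weighting with a functional kernel estimator of $\pi$. The accuracy of kernel estimators is governed by small ball probabilities, and for wide classes of Gaussian covariates they converge more slowly than any power of $n$, see \cite{M12} and \cite{CC16}. In regression, polynomial rates become possible under infinite smoothness. This is shown in \cite{JKMP25} for pointwise estimation when the variances of the scores decay exponentially, and e.g.\ in \cite{HWZ26} for holomorphic operators. To our knowledge it has remained open whether $\tau$ can be estimated at the parametric rate without a structural model when $X$ is, say, a Brownian motion, and what the optimal rate is in general.

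In this paper we answer these questions. Finite smoothness of $\pi$ and $\mu_a$ never suffices for an infinite-dimensional Gaussian confounder. If these functions are analytic, the smoothness $s$ of the \emph{paths} of $X$ takes over the role that the smoothness of the nuisance functions has for a scalar confounder. Root-$n$ inference is possible for $s>1/4$ and impossible for $s<1/4$, and we determine the minimax exponent for every $s>0$. Our upper bounds require no density, no small ball condition and no lower bound on any eigenvalue.

The estimator is constructed in Section \ref{Meth}. Section \ref{GUB} bounds its error for an arbitrary distribution of $X$. The convergence rates are derived in Section \ref{CR}, and the matching lower bounds are given in Section \ref{LB}. All proofs are collected in Section \ref{Proofs}.

\section{Methodology}\label{Meth}

Fix an orthonormal basis $\{\varphi_j\}_{j\ge1}$ of $\HH$, and let $\Pi_j$ be the projection onto the span of $\varphi_1,\ldots,\varphi_j$, with $\Pi_0=0$. We put
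\begin{equation}\label{eq:tuning}
J\,=\,\big\lceil(\log n)/(\log\log n)^2\big\rceil\,,\qquad\lambda\,=\,\log n\,,
\end{equation}
and choose one further parameter $t\in(0,1/2]$. Partition $\Pi_J\HH\cong\mathbb R^J$ into cubes of side length $J^{-2}$. Let $c(x)$ be the centre of the cube which contains $\Pi_Jx$, and let $z(x)=x-c(x)$. Only the first $J$ coordinates are localized in this way. All coordinates are then rescaled by the diagonal operator
$$W\varphi_j\,=\,\max\{j,J\}^t\,\varphi_j\,,$$
where $\|Wz\|=\infty$ if $z$ is not in its domain.

The feature space is the Hilbert space ${\cal F}=\bigoplus_c\bigoplus_{k\ge0}\HH^{\otimes k}$, where $c$ runs through all centres. The $(c,k)$th component of the feature $\xi(x)\in{\cal F}$ is
\begin{equation}\label{eq:xi}
\xi_{c,k}(x)\,=\,2^{-1/2}\,\big(Wz(x)\big)^{\otimes k}\cdot1\big\{c(x)=c,\ \|Wz(x)\|\le1/2\big\}\,.
\end{equation}
Thus $\|\xi(x)\|\le1$, and $x\mapsto\langle\beta,\xi(x)\rangle$ is a power series on each cell. If $x$ and $x'$ lie in the same cell and have non-zero features, then
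$$\langle\xi(x),\xi(x')\rangle\,=\,\tfrac12\,\big(1-\langle Wz(x),Wz(x')\rangle\big)^{-1}\,,$$
and otherwise this inner product vanishes. In the rescaled coordinates, $\|\beta\|^2$ is a multiple of the multinomial ridge penalty which \cite{JKMP25} use for local polynomials of growing degree.

For simplicity let $n=3m$, and split the sample into three folds of size $m$. We abbreviate $\xi_i=\xi(X_i)$, $\mu=\mu_1$ and $w=1/\pi$. With all sums taken over one fold, define
$$G\,=\,\lambda\,{\rm Id}+\sum_iA_i\,\xi_i\otimes\xi_i\,,\qquad G_{+j}\,=\,G+(1-A_j)\,\xi_j\otimes\xi_j\,,$$
and
\begin{equation}\label{eq:nuis}
\hat\mu(x)\,=\,\sum_iA_iY_i\,\langle\xi(x),G^{-1}\xi_i\rangle\,,\qquad\hat w(x)\,=\,\sum_j\langle\xi(x),G_{+j}^{-1}\xi_j\rangle\,.
\end{equation}
The first estimator is ridge regression on the treated units. With $G$ in place of $G_{+j}$, the second would be the usual ridge estimator of the inverse propensity score, see \cite{NR18} and \cite{S21}. The operator $G_{+j}$ counts the $j$th unit as treated whether or not it is, so it does not depend on $A_j$. This removes a bias which would otherwise be too large for our purpose. Adding the current point to the Gram matrix is a known device in online regression, see \cite{V01} and \cite{AW01}.

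We combine the two estimators in the doubly robust score of \cite{RRZ94}, using the double cross-fitting of \cite{NR18}. For $i$ in one fold, compute $\hat\mu$ from the second fold and $\hat w$ from the third, in cyclic order, and put
$$\hat\Gamma_i^{(1)}\,=\,\hat\mu(X_i)+A_i\,\hat w(X_i)\,\{Y_i-\hat\mu(X_i)\}\,.$$
Define $\hat\Gamma_i^{(0)}$ in the same way with all $A_j$ replaced by $1-A_j$. Our estimator is
\begin{equation}\label{eq:est}
\hat\tau\,=\,\frac1n\sum_{i=1}^n\hat\Gamma_i\,,\qquad\hat\Gamma_i\,=\,\hat\Gamma_i^{(1)}-\hat\Gamma_i^{(0)}\,.
\end{equation}
It depends on the features only through their inner products, so it is computed by matrix algebra in dimension at most $n$.

\section{General Upper Bound}\label{GUB}

In this section $\xi$ may be any measurable map into a separable Hilbert space with $\|\xi\|\le1$, and $\lambda\ge1$ is arbitrary. We assume (\ref{eq:basic}) and $E\mu_a(X)^2<\infty$. The estimator is compared with the average of the variables
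$$\Gamma_i\,=\,\mu_1(X_i)-\mu_0(X_i)+\frac{A_i\{Y_i-\mu_1(X_i)\}}{\pi(X_i)}-\frac{(1-A_i)\{Y_i-\mu_0(X_i)\}}{1-\pi(X_i)}\,.$$
They have mean $\tau$, and their variance is the efficiency bound of \cite{H98} for the unrestricted model. The quality of the features for a function $f$ is measured by
\begin{equation}\label{eq:Delta}
\Delta(f)^2\,=\,\inf_\beta\Big\{E\big(f(X)-\langle\beta,\xi(X)\rangle\big)^2+\frac\lambda m\,\|\beta\|^2\Big\}\,.
\end{equation}
We write $\langle f,g\rangle_\pi=E\{\pi(X)f(X)g(X)\}$, and $\|\cdot\|_\pi$ for the associated norm. For random $f$ and $g$ the expectation in this formula refers to an independent $X$ only.

Both estimators in (\ref{eq:nuis}) are centred at noiseless ridge fits. On the fold $\{1,\ldots,m\}$, these are defined by
$$\tilde f\,=\,\langle\beta_f,\xi(\cdot)\rangle\,,\qquad\beta_f\,=\,G^{-1}\sum_{i\le m}A_if(X_i)\,\xi_i\,.$$
Their error is controlled by a leave-one-out argument of the type used in \cite{Z03}.

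\begin{lem}\label{L:bias}
If $Ef(X)^2<\infty$, then $E\|\tilde f-f\|_\pi^2\le4\Delta(f)^2$ and $E\|\beta_f\|^2\le m\,\Delta(f)^2$.
\end{lem}

The next lemma replaces all conditions on the spectrum of the Gram operator. It is an operator form of Lemma 3.2 in \cite{JKMP25}, and we include their short argument.

\begin{lem}\label{L:inv}
We have $E\,G^{-1}\preceq2\,(EG)^{-1}$.
\end{lem}

The stochastic errors of $\hat\mu$ and $\hat w$ are small at every point, and they are of parametric order in every fixed direction.

\begin{lem}\label{L:noise}
Let $e$ be either $\hat\mu-\tilde\mu$ or $\hat w-\tilde w$, and put $c_0=\max\{\sigma^2,3\eta^{-2}\}$. For every $x$ and every deterministic $f$,
$$E\,e(x)^2\,\le\,c_0/\lambda\,,\qquad E\,\langle e,f\rangle_\pi^2\,\le\,2c_0\,\|f\|_\pi^2/m\,.$$
\end{lem}

Hence the estimation errors of the nuisance functions may vanish very slowly. Only the product of their \emph{approximation} errors has to be small.

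\begin{theo}\label{T:gen}
Put $\Delta_\mu=\max\{\Delta(\mu_0),\Delta(\mu_1)\}$, $\Delta_w=\max\{\Delta(1/\pi),\Delta(1/(1-\pi))\}$ and
$$\varrho_n\,=\,\lambda^{-1}+\Delta_\mu^2+\Delta_w^2+n\,\Delta_\mu^2\Delta_w^2\,.$$
There is a constant $C$, depending only on $\eta$ and $\sigma$, such that
$$n\,E\Big(\hat\tau-\frac1n\sum_{i=1}^n\Gamma_i\Big)^2\,\le\,C\varrho_n\,,\qquad\max_i\,E\big(\hat\Gamma_i-\Gamma_i\big)^2\,\le\,C\varrho_n\,.$$
\end{theo}

\section{Parametric and Polynomial Convergence Rates}\label{CR}

We return to the choices (\ref{eq:tuning}) and (\ref{eq:xi}). Given $M,R>0$ and $q\ge0$, let ${\cal A}_q(M,R)$ be the class of all infinitely Fr\'echet differentiable $g:\HH\to\mathbb R$ with
\begin{equation}\label{eq:analytic}
\|g^{(k)}(x)\|\,\le\,M\,(1+\|x\|)^q\,k!\,R^{-k}\,,\qquad k\ge0\,,\ x\in\HH\,,
\end{equation}
where the left side is the norm of a $k$-linear form. For suitable constants this class contains every continuous polynomial, so the functional linear and quadratic models are included. It also contains logistic functions of linear forms and $\exp(-\|x\|^2)$. Condition (\ref{eq:analytic}) does not refer to any basis and does not single out important directions.

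Regarding the confounder we assume that, for some $s>0$ and $B>0$,
\begin{equation}\label{eq:path}
P\big[\|X-\Pi_{j-1}X\|>B\,r\,j^{-s}\big]\,\le\,\exp(-jr)\,,\qquad j\ge1\,,\ r\ge1\,.
\end{equation}
This holds for \emph{every} distribution on the set $\{x:\|x-\Pi_{j-1}x\|\le Bj^{-s}\mbox{ for all }j\}$. For the Haar basis and $s\le1$, such a set contains any given H\"older ball of order $s$ if $B$ is large enough. Gaussian processes are covered as well.

\begin{ex}\label{ex}{\bf (Gaussian confounders)}
Let $X$ be centred Gaussian, and let $\theta_1\ge\theta_2\ge\cdots$ be the eigenvalues of its covariance operator. We consider two cases.
\begin{itemize}
\item[(i)] The $\varphi_j$ are the corresponding eigenfunctions, and $\theta_j=O(j^{-2s-1})$.
\item[(ii)] The $\varphi_j$ form the Haar basis, and $X$ is a fractional Brownian motion with Hurst index $s\in(0,1/2]$. Here $\theta_j\asymp j^{-2s-1}$ by \cite{B03}, and $s=1/2$ is Brownian motion.
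\end{itemize}
\end{ex}

\begin{prop}\label{P:gauss}
In both cases of Example \ref{ex}, condition (\ref{eq:path}) holds for some $B$.
\end{prop}

Let ${\cal P}_1(s)$ consist of all distributions of $(X,A,Y)$ which satisfy (\ref{eq:basic}), (\ref{eq:path}) and $\mu_0,\mu_1\in{\cal A}_q(M,R)$. In this model $\pi$ is merely measurable. Let ${\cal P}_2(s)$ be the submodel in which also $\pi\in{\cal A}_0(M,R)$. The constants $\eta,\sigma,B,M,R,q$ are fixed, and the estimator does not use them. Two lemmas bound the approximation errors in Theorem \ref{T:gen}.

\begin{lem}\label{L:rec}
If $\pi\in{\cal A}_0(M,R)$ and $\eta\le\pi\le1-\eta$, then $1/\pi$ and $1/(1-\pi)$ belong to ${\cal A}_0\big(1/\eta,\,R/(1+M/\eta)\big)$.
\end{lem}

\begin{lem}\label{L:approx}
Let $0<t<s\le1$ and $t\le1/2$. For every $\epsilon>0$,
$$\Delta(g)^2\,=\,O\big(n^{-2s/(1+2s-2t)+\epsilon}\big)\,,$$
uniformly over $g\in{\cal A}_q(M,R)$ and over all distributions satisfying (\ref{eq:path}).
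\end{lem}

The proof truncates the local Taylor series according to a product of weights, as is customary for parametric differential equations, see \cite{CDS11}. A term of degree $k$ which involves blocks of $J_1,\ldots,J_k$ coordinates has $d=J_1\cdots J_k$ coefficients and a size of about $d^{-s}$. This is the same relation between dimension and accuracy as for a univariate function of smoothness $s$.

\begin{theo}\label{T:rates}
{\rm(a)} Choose $t=1/4$. For every $s>1/4$,
$$\sup_{{\cal P}_2(s)}\,n\,E\Big(\hat\tau-\frac1n\sum_{i=1}^n\Gamma_i\Big)^2\,=\,O(1/\log n)\,.$$
In particular, $\sup_{{\cal P}_2(s)}E(\hat\tau-\tau)^2=O(1/n)$. For each distribution in ${\cal P}_2(s)$, the sequence $\sqrt n(\hat\tau-\tau)$ converges weakly to $N(0,\Var\Gamma_1)$, and $n^{-1}\sum_i(\hat\Gamma_i-\hat\tau)^2$ converges in probability to $\Var\Gamma_1$.

{\rm(b)} For $\ell\in\{1,2\}$, $s>0$ and $\epsilon>0$ there is a choice of $t$ such that
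$$\sup_{{\cal P}_\ell(s)}\,\big\{E(\hat\tau-\tau)^2\big\}^{1/2}\,=\,O\big(n^{-\min\{1/2,\,\ell s\}+\epsilon}\big)\,.$$
\end{theo}

By part (a), the usual Wald intervals are asymptotically valid whenever $\Var\Gamma_1>0$, and no knowledge of $s$ is needed.

\section{Lower Bounds}\label{LB}

In this section $M\ge1$ and $\sigma\ge2$. We call $r_n$ a \emph{lower rate} for a model ${\cal P}$ if, for some $c>0$,
$$\liminf_{n\to\infty}\,\inf_T\,\sup_{P\in{\cal P}}\,P\big[|T-\tau|\ge c\,r_n\big]\,>\,0\,,$$
where $T$ runs through all estimators. The first result shows that both exponents in Theorem \ref{T:rates}(b) are optimal.

\begin{theo}\label{T:low}
For $\ell\in\{1,2\}$, $s>0$ and $\epsilon>0$, the sequence $n^{-\min\{1/2,\,\ell s\}-\epsilon}$ is a lower rate for ${\cal P}_\ell(s)$.
\end{theo}

The proof uses discrete confounders. However, the threshold $1/4$ and the need for infinite smoothness both persist for a known Gaussian distribution.

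\begin{theo}\label{T:gauss}
Fix a centred Gaussian distribution of $X$ whose covariance operator has infinitely many positive eigenvalues $\theta_1\ge\theta_2\ge\cdots$. Consider only distributions of $(X,A,Y)$ which have this marginal and satisfy (\ref{eq:basic}). Let $\epsilon>0$.

{\rm(a)} If $\inf_jj^{2s+1}\theta_j>0$, then $n^{-4s/(4s+1)-\epsilon}$ is a lower rate for the model in which $\pi,\mu_0,\mu_1\in{\cal A}_0(M,R)$.

{\rm(b)} For every integer $k_0$, the sequence $n^{-\epsilon}$ is a lower rate for the model in which the derivatives of $\pi,\mu_0,\mu_1$ of the orders $0,\ldots,k_0$ are bounded by $M$.
\end{theo}

Note that $4s/(4s+1)<1/2$ exactly when $s<1/4$. Thus, for analytic nuisance functions and a Gaussian confounder with given eigenfunctions and $\theta_j\asymp j^{-\alpha}$, root-$n$ estimation is possible if $\alpha>3/2$ and impossible if $\alpha<3/2$. For fractional Brownian motion the critical Hurst index is $1/4$.

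Our results do not decide root-$n$ estimability at $s=1/4$ itself. Moreover, for one fixed Gaussian distribution with $s<1/4$, they only locate the minimax exponent between $2s$ and $4s/(4s+1)$.

\section{Proofs}\label{Proofs}

\begin{proof}[Proof of Lemma \ref{L:bias}]
The vector $\beta_f$ minimizes
$$Q_m(\beta)\,=\,\sum_{i\le m}A_i\big(f(X_i)-\langle\beta,\xi_i\rangle\big)^2+\lambda\|\beta\|^2\,.$$
Inserting deterministic vectors gives $E\min Q_m\le m\Delta(f)^2$. As $\lambda\ge1$, the second claim follows.

Add an independent observation with index $m+1$. In the same way, $E\min Q_{m+1}\le(m+1)\Delta(f)^2$. Let $\beta^+$ minimize $Q_{m+1}$, and put $r=f(X_{m+1})-\langle\beta^+,\xi_{m+1}\rangle$. By exchangeability, $EA_{m+1}r^2\le\Delta(f)^2$. On $\{A_{m+1}=1\}$ the normal equations give $\beta^+=\beta_f+r\,G^{-1}\xi_{m+1}$, so that
$$f(X_{m+1})-\tilde f(X_{m+1})\,=\,\big(1+\langle\xi_{m+1},G^{-1}\xi_{m+1}\rangle\big)\,r\,.$$
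The factor in front of $r$ lies in $[1,2]$, which proves the first claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:inv}]
Write $\Sigma=E(A_1\,\xi_1\otimes\xi_1)$, $\bar G=EG=\lambda\,{\rm Id}+m\Sigma$ and $D=G-\bar G$. Applying the resolvent identity twice yields
$$G^{-1}\,=\,\bar G^{-1}-\bar G^{-1}D\bar G^{-1}+\bar G^{-1}DG^{-1}D\bar G^{-1}\,.$$
The second term has mean zero. Since $G^{-1}\preceq{\rm Id}$ and $D$ is a sum of independent centred operators,
$$E(DG^{-1}D)\,\preceq\,ED^2\,\preceq\,m\,E\big(A_1\|\xi_1\|^2\,\xi_1\otimes\xi_1\big)\,\preceq\,\bar G\,.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:noise}]
We can write $e=\langle\gamma,\xi(\cdot)\rangle$ for a random vector $\gamma$. We first show that, for every deterministic $v$,
\begin{equation}\label{eq:key}
E\langle v,\gamma\rangle^2\,\le\,c_0\,E\langle v,G^{-1}v\rangle\,.
\end{equation}
We repeatedly use that
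\begin{equation}\label{eq:sumsq}
\sum_iA_i\,\langle v,G^{-1}\xi_i\rangle^2\,\le\,\langle v,G^{-1}v\rangle\,.
\end{equation}
For $e=\hat\mu-\tilde\mu$ we have $\gamma=\sum_iA_i\{Y_i-\mu(X_i)\}G^{-1}\xi_i$. Conditioning on all $(X_i,A_i)$, we obtain (\ref{eq:key}) from (\ref{eq:sumsq}).

Now let $e=\hat w-\tilde w$. As $G_{+j}=G$ on $\{A_j=1\}$, we have
$$\langle v,\gamma\rangle\,=\,\sum_j\omega_jf_j\,,\qquad\omega_j\,=\,1-A_j/\pi(X_j)\,,\qquad f_j\,=\,\langle v,G_{+j}^{-1}\xi_j\rangle\,.$$
Given all covariates, the $\omega_j$ are independent and centred with variance at most $1/\eta$, and $f_j$ does not depend on $A_j$. In particular $Ef_j^2\le\eta^{-1}EA_jf_j^2$. By (\ref{eq:sumsq}),
\begin{equation}\label{eq:diag}
\sum_jE\,\omega_j^2f_j^2\,\le\,\eta^{-2}\,E\sum_jA_jf_j^2\,\le\,\eta^{-2}\,E\langle v,G^{-1}v\rangle\,.
\end{equation}

For $j\ne k$, let $d_{jk}$ be the value of $f_j$ at $A_k=1$ minus its value at $A_k=0$. It depends on neither $A_j$ nor $A_k$. Condition on all covariates and on all treatments except these two. Then $\omega_kf_j$ and $\omega_jf_k$ are independent, with the means $-\{1-\pi(X_k)\}d_{jk}$ and $-\{1-\pi(X_j)\}d_{kj}$. Therefore
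$$\sum_{j\ne k}E\,\omega_j\omega_kf_jf_k\,\le\,\sum_{j\ne k}E\,d_{jk}^2\,\le\,\eta^{-2}\,E\sum_{j\ne k}A_jA_kd_{jk}^2\,.$$
On $\{A_j=A_k=1\}$ the Sherman--Morrison formula gives
$$d_{jk}\,=\,-f_k\,\frac{\langle\xi_k,G^{-1}\xi_j\rangle}{1-h_k}\,,\qquad h_k\,=\,\langle\xi_k,G^{-1}\xi_k\rangle\,\le\,\frac1{1+\lambda}\,\le\,\frac12\,.$$
By (\ref{eq:sumsq}) with $\xi_k$ in place of $v$,
$$A_k\sum_{j\ne k}A_jd_{jk}^2\,\le\,A_kf_k^2\,h_k/(1-h_k)^2\,\le\,2A_kf_k^2\,.$$
So the off-diagonal terms add up to at most twice the right side of (\ref{eq:diag}), and (\ref{eq:key}) follows.

The choice $v=\xi(x)$ gives the first claim. For the second, take $v=E\{\pi(X)f(X)\xi(X)\}$, so that $\langle v,\gamma\rangle=\langle e,f\rangle_\pi$. With $\beta=\bar G^{-1}v$, the Cauchy--Schwarz inequality yields
$$\langle v,\beta\rangle^2\,\le\,\|f\|_\pi^2\,\langle\beta,\Sigma\beta\rangle\,\le\,\|f\|_\pi^2\,\langle v,\beta\rangle/m\,.$$
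Hence $\langle v,\bar G^{-1}v\rangle\le\|f\|_\pi^2/m$, and it remains to apply Lemma \ref{L:inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gen}]
By symmetry it suffices to treat $\hat\Gamma_i^{(1)}$ for $i$ in one fold. Decompose
$$D_\mu\,=\,\hat\mu-\mu\,=\,b_\mu+e_\mu\,,\qquad D_w\,=\,\hat w-w\,=\,b_w+e_w\,,$$
where $b_\mu=\tilde\mu-\mu$ and $b_w=\tilde w-w$. The pairs $(b_\mu,e_\mu)$ and $(b_w,e_w)$ are independent. Lemmas \ref{L:bias} and \ref{L:noise}, together with $|b_w(x)|\le\eta^{-1}+\|\beta_w\|$, give
$$E\|D_\mu\|_\pi^2+E\|D_w\|_\pi^2\,\le\,C\varrho_n\,,\qquad\sup_xED_w(x)^2\,\le\,C(1+m\Delta_w^2)\,.$$
By independence,
$$E\|D_wD_\mu\|_\pi^2\,\le\,2\,E\|D_w\|_\pi^2\,\sup_xEe_\mu(x)^2+2\,E\|b_\mu\|_\pi^2\,\sup_xED_w(x)^2\,\le\,C\varrho_n\,.$$

The difference between $\hat\Gamma_i^{(1)}$ and the same expression with the true $\mu$ and $w$ is
$$T_i\,=\,D_\mu(X_i)\{1-A_iw(X_i)\}+A_iD_w(X_i)\{Y_i-\mu(X_i)\}-A_iD_w(X_i)D_\mu(X_i)\,.$$
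It satisfies
$$ET_i^2\,\le\,3\,E\big(\eta^{-2}\|D_\mu\|_\pi^2+\sigma^2\|D_w\|_\pi^2+\|D_wD_\mu\|_\pi^2\big)\,\le\,C\varrho_n\,,$$
which proves the second claim. Given the other two folds, the $T_i$ are i.i.d.\ with mean $-Z$, where
$$Z\,=\,\langle D_w,D_\mu\rangle_\pi\,=\,\langle b_w,b_\mu\rangle_\pi+\langle e_w,D_\mu\rangle_\pi+\langle b_w,e_\mu\rangle_\pi\,.$$
We bound the first term by the Cauchy--Schwarz inequality and Lemma \ref{L:bias}. To each of the other two we apply Lemma \ref{L:noise}, conditionally on the fold which determines the other factor. This gives
$$EZ^2\,\le\,48\,\Delta_w^2\Delta_\mu^2+6c_0\big(E\|D_\mu\|_\pi^2+E\|b_w\|_\pi^2\big)/m\,\le\,C\varrho_n/n\,.$$
The average of the $T_i$ over the fold has a second moment of at most $EZ^2+ET_i^2/m$, and the first claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:gauss}]
It suffices to find $b$ such that, for all $j\ge1$ and all unit vectors $v$ with $\Pi_{j-1}v=0$,
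\begin{equation}\label{eq:weak}
E\|X-\Pi_{j-1}X\|^2\,\le\,b^2j^{-2s}\,,\qquad E\langle X,v\rangle^2\,\le\,b^2j^{-2s-1}\,.
\end{equation}
Indeed, the Gaussian concentration inequality then bounds the probability that $\|X-\Pi_{j-1}X\|$ exceeds $(1+2r)bj^{-s}$ by $\exp(-2r^2j)$. So (\ref{eq:path}) holds with $B=3b$.

In case (i), and for $j=1$, the bounds (\ref{eq:weak}) are immediate. In case (ii) let $2^l<j\le2^{l+1}$. The operator $\Pi_{2^l}$ averages over dyadic intervals of length $2^{-l}$, so that $E\|X-\Pi_{2^l}X\|^2\le2^{-2ls}$. The primitive $F(y)=\int_0^yv$ vanishes at the endpoints of these intervals, which implies $\|F\|\le2^{-l}$. Extend $v$ and $F$ by zero. The spectral representation of $X$, H\"older's inequality and Plancherel's identity yield
$$E\langle X,v\rangle^2\,=\,C_s\int|\hat v(\omega)|^2|\omega|^{-1-2s}d\omega\,=\,C_s\int|\hat F|^{1+2s}|\hat v|^{1-2s}\,\le\,C\,\|F\|^{1+2s}\,.\qedhere$$
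\end{proof}

\begin{proof}[Proof of Lemma \ref{L:rec}]
Put $a_k=R^k\|w^{(k)}(x)\|/k!$. Leibniz's rule applied to $w\pi=1$ gives $a_k\le(M/\eta)\sum_{i<k}a_i$ for $k\ge1$, while $a_0\le1/\eta$. By induction, $a_k\le\eta^{-1}(1+M/\eta)^k$. The same argument applies to $1-\pi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:approx}]
Fix $u\in(t,s)$ and $\epsilon>0$. All statements below hold uniformly for large $n$. Put $J_b=2^bJ$ for $b\ge0$. Split the indices into the blocks $I_0=\{1,\ldots,J\}$ and $I_b=\{J_{b-1}+1,\ldots,J_b\}$, $b\ge1$. Then $|I_b|\le J_b$, and $J_b/2\le\max\{j,J\}\le J_b$ for $j\in I_b$. Let $z_b$ be the projection of $z=z(x)$ onto the span of $\{\varphi_j:j\in I_b\}$, and define
$${\cal X}_n\,=\,\Big\{x\,:\,\|x\|\le4B\log n\,,\ \ \sum_{b\ge0}J_b^u\,\|z_b\|\le\tfrac12\min\{R,1\}\Big\}\,.$$
Note that $\|Wz\|\le1/2$ and $\|z\|\le\frac12\min\{R,1\}$ on ${\cal X}_n$.

We claim that $P[X\notin{\cal X}_n]\le3n^{-4}$. By (\ref{eq:path}) with $j=1$, the first restriction fails with probability at most $n^{-4}$. Next put $r=4(\log n)/J$, which lies in $[1,4(\log\log n)^2]$, and apply (\ref{eq:path}) with $j=J_{b-1}+1$. Outside an event of probability at most $\sum_{b\ge1}\exp(-rJ_{b-1})\le2n^{-4}$, we have $\|z_b\|\le BrJ_{b-1}^{-s}$ for all $b\ge1$. Moreover $\|z_0\|\le J^{-3/2}$. So the sum in the definition of ${\cal X}_n$ is $O(J^{u-3/2}+rJ^{u-s})$, which tends to zero. This proves the claim.

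The set ${\cal C}_n=\{c(x):x\in{\cal X}_n\}$ satisfies
$$|{\cal C}_n|\,\le\,(8BJ^2\log n+2)^J\,=\,\exp\{O(\log n/\log\log n)\}\,=\,n^{o(1)}\,.$$
Put $M_n=M(2+4B\log n)^q$ and $T_{c,k}=g^{(k)}(c)/k!$, so that $\|T_{c,k}\|\le M_nR^{-k}$ for $c\in{\cal C}_n$. Let $x\in{\cal X}_n$ and $c=c(x)$. By (\ref{eq:analytic}), the remainder of order $k$ in Taylor's formula is at most $M_n2^{-k}$. Hence
$$g(x)\,=\,\sum_{k\ge0}\,\sum_{{\bf b}\in\mathbb N_0^k}T_{c,k}(z_{b_1},\ldots,z_{b_k})\,,$$
and the series converges absolutely.

Write $d({\bf b})=J_{b_1}\cdots J_{b_k}$, with $d=1$ for $k=0$. We keep the finitely many terms with $d({\bf b})\le N$, where $N=n^{1/(1+2u-2t)}\le n$. The absolute values of the other terms add up to at most
\begin{equation}\label{eq:trunc}
M_nN^{-u}\sum_{k\ge0}\Big(R^{-1}\sum_bJ_b^u\|z_b\|\Big)^k\,\le\,2M_nN^{-u}\,.
\end{equation}
On ${\cal X}_n$ the sum of the retained terms equals $\langle\beta,\xi(x)\rangle$, where $\beta_{c,k}=0$ for $c\notin{\cal C}_n$ and otherwise
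$$\beta_{c,k}\,=\,\sqrt2\sum_{{\bf b}:\,d({\bf b})\le N}\ \sum_{j_1\in I_{b_1},\ldots,j_k\in I_{b_k}}T_{c,k}(\varphi_{j_1},\ldots,\varphi_{j_k})\,\bigotimes_{l=1}^k\max\{j_l,J\}^{-t}\varphi_{j_l}\,.$$
The inner sum has at most $d({\bf b})$ terms, and all terms are orthogonal. Since $t\le1/2$, we obtain
\begin{align*}
\|\beta\|^2&\,\le\,2\,|{\cal C}_n|\,M_n^2\sum_{k\ge0}(2/R^2)^k\sum_{{\bf b}\in\mathbb N_0^k:\,d({\bf b})\le N}d({\bf b})^{1-2t}\\
&\,\le\,2\,|{\cal C}_n|\,M_n^2\,N^{1-2t+\epsilon}\sum_{k\ge0}\Big(2R^{-2}\sum_bJ_b^{-\epsilon}\Big)^k\ \le\ 4\,|{\cal C}_n|\,M_n^2\,N^{1-2t+\epsilon}\,,
\end{align*}
because $\sum_bJ_b^{-\epsilon}=O(J^{-\epsilon})$ tends to zero.

By (\ref{eq:path}) and (\ref{eq:analytic}), $Eg(X)^4$ is bounded. Also $|\langle\beta,\xi\rangle|\le\|\beta\|$. Thus the event $\{X\notin{\cal X}_n\}$ contributes $O(n^{-2}+n^{-4}\|\beta\|^2)$ to the expectation in (\ref{eq:Delta}). Together with (\ref{eq:trunc}) this gives
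$$\Delta(g)^2\,\le\,n^{o(1)}\big(N^{-2u}+N^{1-2t+\epsilon}/n\big)\,=\,O\big(n^{-2u/(1+2u-2t)+2\epsilon}\big)\,.$$
As $u$ may be arbitrarily close to $s$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rates}]
Condition (\ref{eq:path}) becomes weaker as $s$ decreases, so we may assume $s\le1$. The variance of $\Gamma_1$ is bounded on ${\cal P}_1(s)$. Let $\kappa<2s/(1+2s-2t)$. By Lemmas \ref{L:rec} and \ref{L:approx}, we have $\Delta_\mu^2=O(n^{-\kappa})$ on ${\cal P}_1(s)$ and $\Delta_w^2=O(n^{-\kappa})$ on ${\cal P}_2(s)$. Taking $\beta=0$ shows that $\Delta_w\le1/\eta$ in any case.

For $t=1/4<s$ we may take $\kappa>1/2$, so that $\varrho_n=O(1/\log n)$. Part (a) follows from Theorem \ref{T:gen}, the central limit theorem and the law of large numbers. For part (b), Theorem \ref{T:gen} gives $E(\hat\tau-\tau)^2=O(n^{-1}+n^{-\ell\kappa})$ on ${\cal P}_\ell(s)$. Choosing $t$ slightly smaller than $\min\{s,1/2\}$, we can take $\kappa$ arbitrarily close to $\min\{2s,1\}$.
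\end{proof}

The lower bounds rest on Le Cam's method. Suppose that we have two priors whose mixture distributions of the data have a total variation distance tending to zero. Suppose also that, with probability tending to one, the distribution drawn belongs to the model, and that its $\tau$ lies in one of two deterministic intervals at distance $r_n$, one for each prior. Then $r_n$ is a lower rate, since a more accurate estimator would distinguish the mixtures.

We need many analytic functions of small norm. Let ${\cal T}=\{x+iy:x,y\in\HH,\ \|y\|<3R\}$. For integers $k$ and $J$, where $J$ now denotes a free parameter, put
$$S_l=\{(l-1)J+1,\ldots,lJ\}\,,\qquad{\cal S}=S_1\times\cdots\times S_k\,,\qquad N=|{\cal S}|=J^k\,.$$

\begin{lem}\label{L:tensor}
{\rm(a)} If $g:\HH\to\mathbb R$ has a holomorphic extension to ${\cal T}$ which is bounded by $M$, then $g\in{\cal A}_0(M,R)$.

{\rm(b)} Let $k$ be fixed, let $\{e_j\}$ be orthonormal, and let $0<\rho_j\le\rho$. Let $a_{\bf j}$, ${\bf j}\in{\cal S}$, be independent with $E\exp(ya_{\bf j})\le\exp(y^2/2)$ for all real $y$. With probability tending to one as $J\to\infty$, the function
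$$x\,\mapsto\,\exp(-\|x\|^2)\sum_{{\bf j}\in{\cal S}}a_{\bf j}\prod_{l=1}^k\rho_{j_l}\langle x,e_{j_l}\rangle$$
has a holomorphic extension to ${\cal T}$ which is bounded by $C\rho^k\sqrt J$, where $C=C(k,R)$.
\end{lem}

\begin{proof}
(a) For unit vectors $v_1,\ldots,v_p$, apply Cauchy's estimate to $g(x+\sum_l\zeta_lv_l)$ on the polydisc $|\zeta_l|\le eR/p$. It gives $|g^{(p)}(x)(v_1,\ldots,v_p)|\le M\{p/(eR)\}^p\le Mp!R^{-p}$.

(b) Consider the $k$-linear form on $(\mathbb R^J)^k$ with the coefficients $a_{\bf j}$. The unit sphere of $\mathbb R^J$ has a $1/(2k)$-net with at most $(1+4k)^J$ points, and the norm of the form is at most twice its maximum over $k$-tuples from this net. Each of these values exceeds $y$ in modulus with probability at most $2\exp(-y^2/2)$. By the union bound, the norm is at most $C_k\sqrt J$ with probability tending to one. Extend the polynomial and $\|x\|^2$ by complex multilinearity. The resulting function is bounded at $x+iy$ by $C_k\rho^k\sqrt J\,(\|x\|+\|y\|)^k\exp(\|y\|^2-\|x\|^2)$.
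\end{proof}

\begin{proof}[Proof of Theorem \ref{T:low}]
In all distributions below, $Y$ is binary and $Y=0$ on $\{A=0\}$. The lower rate $n^{-1/2}$ is obtained from $X=0$, $\pi=1/2$ and the two constants $\mu_1=1/2$ and $\mu_1=1/2+n^{-1/2}$. So we may assume $\ell s<1/2$. We use moment matching, as in the lower bounds of \cite{ZBHK24} for discrete confounders.

Fix large integers $k$ and $L$ with $s+1/k<1/2$, and choose $J$ such that $N\asymp n^{1+2/L}$. Put $\delta=N^{-s}/J$. Let $\kappa=\delta$ if $\ell=2$, and $\kappa=1-2\eta$ if $\ell=1$. In both cases $\kappa\sqrt N\to\infty$. The confounder takes the values
$$x_{\bf j}\,=\,r\sum_{l=1}^k\varphi_{j_l}\,,\qquad{\bf j}\in{\cal S}\,,\qquad r\,=\,Bk^{-1/2}(kJ)^{-s}\,.$$
These points have the norm $B(kJ)^{-s}$ and lie in $\Pi_{kJ}\HH$. So every distribution on them satisfies (\ref{eq:path}).

Let $a_{\bf j}\in[-1,1]$ be i.i.d.\ with mean $\bar a$. Apply Lemma \ref{L:tensor}(b) to $a_{\bf j}-\bar a$ with $e_j=\varphi_j$ and $\rho_j=1/r$. Multiply the function by $\delta\exp(kr^2)$ and add the constant $\delta\bar a$. With probability tending to one, we obtain a function $g$ with
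\begin{equation}\label{eq:interp}
g(x_{\bf j})\,=\,\delta a_{\bf j}\quad\mbox{for all }{\bf j}\,,\qquad\sup_{\cal T}|g|\,=\,O(\delta N^s\sqrt J)\,=\,O(J^{-1/2})\,.
\end{equation}

Choose distinct nodes $y_0,\ldots,y_L\in[1,2]$. By Lagrange's formula there are weights $\alpha_i$ with $\sum_i\alpha_i=1$ and $\sum_i\alpha_iy_i^p=0$ for $1\le p\le L$. Put $c_L=1/\sum_i|\alpha_i|$, and let $(Q,\omega)$ equal $(y_i,\operatorname{sign}\alpha_i)$ with probability $c_L|\alpha_i|$. Then
\begin{equation}\label{eq:mom}
E\omega\,=\,c_L\,>\,0\,,\qquad E\,\omega Q^p\,=\,0\,,\quad1\le p\le L\,.
\end{equation}
Let $u$ be an independent symmetric random sign, and put $Q'=Q+\kappa u$ and $H=Q+Q'\in[1,5]$. Under the two priors we set $v=u\omega$ and $v=-u\omega$, respectively. Every ${\bf j}$ receives an independent copy of these variables, and
$$P[X=x_{\bf j}]\,=\,H_{\bf j}\big/\sum_{\bf i}H_{\bf i}\,,\qquad\pi(x_{\bf j})\,=\,Q_{\bf j}/H_{\bf j}\,,\qquad\mu_1(x_{\bf j})\,=\,1/2+\delta v_{\bf j}\,.$$

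Note that $|\pi(x_{\bf j})-1/2|\le\kappa/2$. By (\ref{eq:interp}) and Lemma \ref{L:tensor}(a), with probability tending to one, $\mu_1$ extends to a member of ${\cal A}_0(M,R)$. If $\ell=2$, the same holds for $\pi$, and the extension is uniformly close to $1/2$. If $\ell=1$, we put $\pi=1/2$ at all other points. Thus the distribution belongs to ${\cal P}_\ell(s)$. Since $EHv=\pm\kappa c_L$, Chebyshev's inequality gives
$$\tau\,=\,1/2\pm\delta\kappa\,c_L/EH+O_P(\delta N^{-1/2})\,.$$
So the priors are separated by a multiple of $\delta\kappa\asymp\delta^\ell$.

To compare the mixtures, put $\nu=2n/N$ and draw a Poisson number of observations with mean $\nu\sum_{\bf j}H_{\bf j}\ge2n$. With probability tending to one, this sample contains at least $n$ observations. So it suffices to compare the mixtures in the Poisson model. There the data reduce to the counts of $(A,Y)=(1,1)$, $(1,0)$ and $(0,0)$ at each $x_{\bf j}$. Given the parameters, they are independent Poisson variables with the means
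$$\nu Q(1/2+\delta v)\,,\qquad\nu Q(1/2-\delta v)\,,\qquad\nu Q'\,.$$

Expand the probability of any triple of counts in powers of $\nu$. The coefficient of $\nu^p$ is a homogeneous polynomial of degree $p$ in $Q$, $Qv$ and $Q'$. Monomials which are even in $v$ have the same mean under both priors. Those which are odd in $v$ contain a factor $Q$, so they are linear combinations of terms $\omega Q^iu^{i'}$ with $1\le i\le p$. By (\ref{eq:mom}), their mean is zero if $p\le L$. Summed over all triples, the absolute values of the terms of order $p$ are at most $(2\nu H)^p/p!$. So the total variation distance is $O(\nu^{L+1})$ for each ${\bf j}$. By independence it is $O(N\nu^{L+1})=O(1/n)$ in total.

Hence $\delta^\ell\asymp n^{-\ell(s+1/k)(1+2/L)}$ is a lower rate. As $k$ and $L$ are arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gauss}]
As in \cite{RTLV09}, we perturb $\pi$ and $\mu_1$ by the same random function. A latent Gaussian representation makes the mixtures explicit. Let $\psi_{\bf j}$ be finitely many functions on $\HH$, to be specified below, and let the $a_{\bf j}$ be i.i.d.\ standard normal. Put
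$$U\,=\,\sum_{\bf j}a_{\bf j}\psi_{\bf j}\,,\qquad K(x,x')\,=\,\sum_{\bf j}\psi_{\bf j}(x)\psi_{\bf j}(x')\,,\qquad V(x)\,=\,K(x,x)\,.$$
In both applications $\sup V\to0$, and $\sup|U|\to0$ in probability. Moreover we will verify that
\begin{equation}\label{eq:Kcond}
n^2\,EK(X_1,X_2)^2\,\to\,0\,,\qquad EK(X_1,X_2)\,=\,o\big(\{EV(X)\}^2\big)\,.
\end{equation}

Given $X$ and $U$, let $(\varepsilon,\varepsilon')$ be bivariate normal with standard marginals, and put $Z=U(X)+\varepsilon$. Under the first prior, $\varepsilon$ and $\varepsilon'$ are independent and $Z'=U(X)+\varepsilon'$. Under the second, their correlation is $2V(X)$ and $Z'=-U(X)+\varepsilon'$. We observe $A=1\{Z>0\}$ and $Y=AZ'$. With the standard normal distribution function $\Phi$, we have $\pi=\Phi(U)$, $\mu_0=0$ and
\begin{equation}\label{eq:mu1}
\mu_1\,=\,U\qquad\mbox{or}\qquad\mu_1\,=\,-U+2V\,\Phi'(U)/\Phi(U)\,,
\end{equation}
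respectively. The conditional variance of $Y$ is at most $1/\pi$. Hence (\ref{eq:basic}) holds when $\sup|U|$ is small, and then also $2\Phi'(U)/\Phi(U)\ge1$.

The random variable $E\{U(X)\mid U\}$ has the second moment $EK(X_1,X_2)$. By (\ref{eq:Kcond}), we have $\tau=o_P(EV(X))$ under the first prior and $\tau\ge\{1-o_P(1)\}EV(X)$ under the second.

Let ${\bf K}=(K(X_i,X_j))_{i,j\le n}$, and let ${\bf D}$ be its diagonal part. Given the covariates, the vector of all $Z_i$ and $Z_i'$ is centred Gaussian under both mixtures, with the covariance matrices
$$C_0\,=\,\begin{pmatrix}I+{\bf K}&{\bf K}\\{\bf K}&I+{\bf K}\end{pmatrix}\,\succeq\,I\,,\qquad C_1\,=\,\begin{pmatrix}I+{\bf K}&2{\bf D}-{\bf K}\\2{\bf D}-{\bf K}&I+{\bf K}\end{pmatrix}.$$
The eigenvalues $\vartheta_i$ of $C_0^{-1/2}(C_1-C_0)C_0^{-1/2}$ therefore satisfy $\sum_i\vartheta_i^2\le8\sum_{i\ne j}K(X_i,X_j)^2$, which tends to zero in probability by (\ref{eq:Kcond}). So does the Kullback--Leibler divergence $\frac12\sum_i\{\vartheta_i-\log(1+\vartheta_i)\}$. By Pinsker's inequality, the total variation distance of the mixtures tends to zero. Thus $EV(X)$ is a lower rate for any model which contains the distributions drawn with probability tending to one.

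Let $e_j$ be the eigenfunctions of the covariance operator, and put $\zeta_j(x)=\theta_j^{-1/2}\langle x,e_j\rangle$. The $\zeta_j(X)$ are i.i.d.\ standard normal.

(a) Fix $k$, choose $J$ such that $N\asymp n^{2/(4s+1)}$, and put $\delta=N^{-s}/J$. Define
$$\psi_{\bf j}(x)\,=\,\delta N^{-1/2}\exp(-\|x\|^2)\prod_{l=1}^k\zeta_{j_l}(x)\,,\qquad{\bf j}\in{\cal S}\,.$$
We apply Lemma \ref{L:tensor}(b) with $\rho_j=\theta_j^{-1/2}$ and $\rho=O(J^{s+1/2})$. With probability tending to one, $\sup_{\cal T}|U|=O(J^{-1/2})$. Furthermore,
$$V(x)\,=\,\delta^2\exp(-2\|x\|^2)\,\Lambda(x)\,,\qquad\Lambda(x)\,=\,\prod_{l=1}^k\frac1J\sum_{j\in S_l}\zeta_j(x)^2\,,$$
so that $\sup_{\cal T}|V|=O(\delta^2\rho^{2k}/N)=O(J^{-2})$. The function $\Phi$ is entire with $\Phi(0)=1/2$. By Lemma \ref{L:tensor}(a), $\pi$ and both functions in (\ref{eq:mu1}) belong to ${\cal A}_0(M,R)$.

We have $E\Lambda(X)=1$ and $E\Lambda(X)^2\le3^k$. The Paley--Zygmund inequality gives $P[\Lambda(X)\ge1/2]\ge3^{-k}/4$. Intersecting this event with $\{\|X\|\le C\}$ for a large constant $C$ shows that $EV(X)\ge c\delta^2$ for some $c>0$. By symmetry, $EK(X_1,X_2)=0$. Finally,
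$$n^2EK(X_1,X_2)^2\,\le\,n^2\delta^4\prod_{l=1}^kE\Big(\frac1J\sum_{j\in S_l}\zeta_j(X_1)\zeta_j(X_2)\Big)^2\,=\,n^2\delta^4/N\,=\,O(J^{-4})\,.$$
So (\ref{eq:Kcond}) holds, and $\delta^2\asymp n^{-(4s+4/k)/(4s+1)}$ is a lower rate for every $k$.

(b) Fix $d>2k_0+2$ and a smooth function $\chi\not\equiv0$ with compact support in $(0,1)^d$. Put $J=\lceil n^{2/d}\rceil$, $\delta=J^{-k_0-1}$, $\zeta=(\zeta_1,\ldots,\zeta_d)$ and
$$\psi_{\bf j}(x)\,=\,\delta\,\chi\big(J\zeta(x)-{\bf j}\big)\,,\qquad{\bf j}\in\{0,\ldots,J-1\}^d\,.$$
These functions have disjoint supports, and $\max_{\bf j}|a_{\bf j}|\le\sqrt J$ with probability tending to one. On this event, all derivatives of $U$ and $V$ of the orders $0,\ldots,k_0$ are $O(J^{-1/2})$. By the chain rule, $\pi$ and $\mu_1$ satisfy the required bounds for large $n$. The density of $\zeta(X)$ is bounded above and away from zero on $[0,1]^d$, so that
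$$EV(X)\,\asymp\,\delta^2\,,\qquad EK(X_1,X_2)\,=\,O(\delta^2J^{-d})\,,\qquad EK(X_1,X_2)^2\,=\,O(\delta^4J^{-d})\,.$$
Hence (\ref{eq:Kcond}) holds, and $\delta^2\asymp n^{-4(k_0+1)/d}$ is a lower rate for arbitrarily large $d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW01} K.~S. Azoury and M.~K. Warmuth (2001). Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Mach. Learn.} 43, 211--246.

\bibitem{B03} J.~C. Bronski (2003). Small ball constants and tight eigenvalue asymptotics for fractional Brownian motions. \emph{J. Theoret. Probab.} 16, 87--100.

\bibitem{CC16} J. Chowdhury and P. Chaudhuri (2016). Convergence rates for kernel regression in infinite dimensional spaces. arXiv:1610.09957.

\bibitem{CDS11} A. Cohen, R. DeVore and C. Schwab (2011). Analytic regularity and polynomial approximation of parametric and stochastic elliptic PDE's. \emph{Anal. Appl.} 9, 11--47.

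\bibitem{H98} J. Hahn (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.

\bibitem{HWZ26} Ly Duc Hoang, S. Wang and J. Zech (2026). Minimax operator learning for holomorphic maps between Hilbert spaces. arXiv:2610.07295.

\bibitem{JKMP25} M. Jirak, A. Kneip, A. Meister and M. Pahl (2025). Nonparametric local polynomial regression for functional covariates. arXiv:2504.05819.

\bibitem{KOX25} D. Kurisu, T. Otsu and M. Xu (2025). Nonparametric causal inference with functional covariates. \emph{J. Bus. Econom. Statist.}, doi:10.1080/07350015.2025.2501563.

\bibitem{LMNR17} L. Liu, R. Mukherjee, W.~K. Newey and J.~M. Robins (2017). Semiparametric efficient empirical higher order influence function estimators. arXiv:1705.07577.

\bibitem{M12} A. Mas (2012). Lower bound in regression for functional data by representation of small ball probabilities. \emph{Electron. J. Stat.} 6, 1745--1778.

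\bibitem{MBKW24} A. McClean, S. Balakrishnan, E.~H. Kennedy and L. Wasserman (2024). Double cross-fit doubly robust estimators: beyond series regression. arXiv:2403.15175.

\bibitem{MXZ20} R. Miao, W. Xue and X. Zhang (2020). Average treatment effect estimation in observational studies with functional covariates. arXiv:2004.06166.

\bibitem{NR18} W.~K. Newey and J.~M. Robins (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

\bibitem{RLTV08} J.~M. Robins, L. Li, E. Tchetgen Tchetgen and A. van der Vaart (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2, 335--421.

\bibitem{RRZ94} J.~M. Robins, A. Rotnitzky and L.~P. Zhao (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.} 89, 846--866.

\bibitem{RTLV09} J.~M. Robins, E. Tchetgen Tchetgen, L. Li and A. van der Vaart (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3, 1305--1321.

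\bibitem{S21} R. Singh (2021). Kernel ridge Riesz representers. arXiv:2102.11076.

\bibitem{V01} V. Vovk (2001). Competitive on-line statistics. \emph{Int. Stat. Rev.} 69, 213--248.

\bibitem{ZBHK24} Z. Zeng, S. Balakrishnan, Y. Han and E.~H. Kennedy (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.

\bibitem{Z03} T. Zhang (2003). Leave-one-out bounds for kernel methods. \emph{Neural Comput.} 15, 1397--1437.

\end{thebibliography}

\end{document}
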